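\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}
\title[Affine Principal Ideal Domains]{Affine Principal Ideal Domains\\ and Ideal Classes of Noncommutative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a principal ideal domain which is finitely generated as an algebra over $\C$, or over any uncountable algebraically closed field, is commutative. More precisely, let $a$ and $b$ be noncommuting elements of a countably generated right Ore domain $R$ over such a field. We show that the right ideal $(a-\lambda)R\cap(b-\mu)R$ is not principal for very general scalars $\lambda,\mu$, and that these ideals fall into uncountably many isomorphism classes. The main step is to spread a hypothetical generator over a projective surface, where it contradicts the Riemann--Roch theorem. We also obtain nonfree stably free ideals in several large classes of domains. An example shows that the ground field must be restricted even in characteristic zero.
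\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Let $k$ be a field. A $k$-algebra is called \emph{affine} if it is finitely generated as an algebra. The familiar noncommutative principal ideal domains over $\C$ are not affine: a typical one is the ring $\C(x)[\partial]$ of differential operators with rational coefficients. If we allow only polynomial coefficients, we get the Weyl algebra $A_1$. This is affine and is still a Dedekind domain, but it is no longer a principal ideal domain (see \cite{We}); indeed, its ideal classes are parametrized by the Calogero--Moser spaces (see \cite{BW}). Is there any noncommutative principal ideal domain that is affine over $\C$?

The best previous result that we know is due to Goodearl and Stafford \cite[Theorem~6]{GS}. They proved that a Dedekind domain $R$ over an algebraically closed field $k$, with $\dim_kR<|k|$, is either commutative or simple. The simple case certainly occurs among Dedekind domains. Whether it occurs among principal ideal domains has, to our knowledge, remained open. We shall show that it does not. Recall that a \emph{right B\'ezout domain} is a domain whose finitely generated right ideals are all principal.

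\begin{theorem}\label{T1}
Let $k$ be an uncountable algebraically closed field, and let $R$ be a $k$-algebra with $\dim_kR<|k|$ (for example, an affine algebra). If $R$ is a right B\'ezout domain, then $R$ is commutative. In particular, the only affine principal right ideal domains over $k$ are $k$ and the rings $k[t,f^{-1}]$, where $0\ne f\in k[t]$.
\end{theorem}

No assumption is made here about the growth of $R$, or about the existence of a filtration or of a finite presentation. The theorem does not extend to prime rings, for $M_2(A_1)$ is a principal ideal ring (see \cite{We}).

We prove Theorem~\ref{T1} by exhibiting ideals that are not principal. Given elements $a,b\in R$ and scalars $\lambda,\mu\in k$, we set
\begin{equation}\label{I}
I_R(\lambda,\mu):=(a-\lambda)R\cap(b-\mu)R\ .
\end{equation}
We denote by $\bar k$ an algebraic closure of $k$.

\begin{theorem}\label{T2}
Let $k$ be an uncountable field, and let $R$ be a right Ore domain over $k$ such that $\dim_kR<|k|$ and $R\otimes_k\bar k$ is a domain. Let $a,b\in R$ with $ab\ne ba$. Then there is a subfield $k_0\subset k$, with $|k_0|<|k|$, that has the following properties.

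$(i)$ If $\lambda,\mu\in k$ are algebraically independent over $k_0$, then $I_R(\lambda,\mu)$ is not principal.

$(ii)$ If $\lambda,\mu,\lambda',\mu'\in k$ are algebraically independent over $k_0$, then the $R$-modules $I_R(\lambda,\mu)$ and $I_R(\lambda',\mu')$ are not isomorphic.

\noindent In particular, $R$ has at least $|k|$ isomorphism classes of right ideals.
\end{theorem}

Of course, the condition on $R\otimes_k\bar k$ is automatic if $k=\bar k$. For the Weyl algebra with its two usual generators, the ideals \eqref{I} make up the first Calogero--Moser space, a copy of $\C^2$. Theorem~\ref{T2} thus says that a feature of $A_1$ which might seem rather special is shared by every noncommutative affine Noetherian domain over $\C$.

The usual way to show that an ideal is not principal is to compare degrees, but our ring $R$ comes with no degree function. We get around this by measuring the dependence of a generator on the parameters $\lambda$ and $\mu$. For that purpose we invert all the nonzero elements of $R$ that are defined over $k_0$, which leaves us with a question about a division algebra. The answer is the following theorem, on which everything else rests.

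\begin{theorem}[Generic intersection theorem]\label{T3}
Let $D$ be a division algebra over an algebraically closed field $F$, and let $a,b\in D$ with $ab\ne ba$. Let $K$ be any extension field of $F$, and let $\lambda,\mu\in K$ be algebraically independent over $F$. Then the right ideal $I_\Lambda(\lambda,\mu)$ of $\Lambda=D\otimes_FK$ is stably free, but not principal.
\end{theorem}

The same module over the polynomial ring $D[\lambda,\mu]$ is the well known nonfree projective module of Ojanguren and Sridharan \cite{OS}. What we need is that it stays nonfree when we invert the polynomials in $\lambda$ and $\mu$, and then make an arbitrary extension of scalars. This is false over a general field $F$: if $D$ is the algebra of real quaternions, then $D\otimes_{\mathbb R}\mathbb R(\lambda,\mu)$ is a division ring.

In outline, the proof of Theorem~\ref{T3} goes as follows. We may suppose that $K$ is the function field of a smooth projective surface $S$ that maps onto the $(\lambda,\mu)$-plane. The ideal extends to a sheaf over $S$. Gauss's lemma shows that if the ideal were principal, this sheaf would be the tensor product of $D$ with an ordinary line bundle. However, its Euler characteristics are not those of any line bundle.

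Extending a projective module to a sheaf over a projective surface is an established technique. It was used for quaternionic polynomial rings by Knus, Parimala and Sridharan \cite{KPS}, and for the Weyl algebra by Le Bruyn \cite{LeB} and by Berest and Wilson \cite{BW}; in \cite{BW} the Euler characteristic of the extension decides whether an ideal is principal. In our case the surface is commutative, and the noncommutativity lies entirely in the coefficients. The passage to generic scalars goes back to Amitsur \cite{Am} (see also \cite{Be}). Generic scalars and valuations of coefficients have recently been used over a curve, to study centralizers in free group algebras, by Myasnikov and Miasnikov \cite{MM}.

Stafford \cite{St} constructed nonfree stably free right ideals in many Ore extensions, including Weyl algebras and enveloping algebras. Theorem~\ref{T2} gives such ideals without any hypothesis of that kind on the form of $R$.

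\begin{theorem}\label{T4}
Let $k$ be an uncountable algebraically closed field, and let $R$ be a noncommutative right Ore domain over $k$ with $\dim_kR<|k|$. Suppose that one of the following conditions holds:

$(a)$ $R/J$ has finite length for every nonzero right ideal $J$ (for example, $R$ is hereditary and Noetherian);

$(b)$ $R$ has Gelfand--Kirillov dimension less than $3$;

$(c)$ $R$ satisfies a polynomial identity;

$(d)$ two noncommuting elements of $R$ satisfy a relation $g(a,b)=0$, where $g\in k\langle x,y\rangle$ has nonzero image in the polynomial ring $k[x,y]$.

\noindent Then $R$ has $|k|$ pairwise nonisomorphic stably free right ideals, none of them free.
\end{theorem}

Some hypothesis on the ground field is needed in Theorem~\ref{T1}. Polynomial rings over finite-dimensional division algebras give obvious examples, and Resco and Small \cite{RS} found an affine principal ideal domain of a quite different kind over an imperfect field. We add an example in characteristic zero.

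\begin{theorem}\label{T5}
Over the field $\C(t_0,t_1,t_2,\ldots)$ there is an affine simple principal ideal domain that satisfies no polynomial identity.
\end{theorem}

Section~\ref{S2} collects some simple facts about division algebras and sheaves, and Section~\ref{S3} uses them to prove Theorem~\ref{T3}. In Section~\ref{S4} we deduce Theorems~\ref{T2} and~\ref{T1}. The remaining sections are independent of each other. Section~\ref{S5} deals with stably free ideals. Section~\ref{S6} shows what becomes of Theorem~\ref{T1} when the Ore condition is dropped: in a countably generated semifir over $\C$, two elements either commute or generate a free algebra. Finally, Section~\ref{S7} constructs the example of Theorem~\ref{T5}.

\section{Division Algebras over a Surface}\label{S2}

All our modules are right modules, and elements of a free module $\Lambda^2$ are thought of as columns. In this section $F$ is an algebraically closed field and $D$ is a division algebra over $F$, of arbitrary dimension. Unmarked tensor products are over $F$.

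\subsection{Extension of Scalars}
The following lemma is standard. We include the proof, since it is here that we need $F$ to be algebraically closed.

\begin{lemma}\label{domain}
For every extension field $K$ of $F$, the ring $D\otimes K$ is a domain.
\end{lemma}
\begin{proof}
Let $p=\sum d_i\otimes f_i$ and $q=\sum d_j'\otimes g_j$ be nonzero. We may suppose that the $d_i$ are linearly independent over $F$, that the same is true of the $d_j'$, and that $f_1g_1\ne0$. Let $B$ be the $F$-subalgebra of $K$ generated by all the $f_i$ and $g_j$. By the Nullstellensatz, there is an $F$-algebra homomorphism $B\to F$ that does not kill $f_1g_1$. The induced homomorphism $D\otimes B\to D$ takes $p$ and $q$ to nonzero elements, hence $pq\ne0$.
\end{proof}

\subsection{Valuations}
Now let $S$ be a smooth projective surface over $F$, with function field $K$. Let $\Gamma$ be a prime divisor on $S$. If $W$ is an $F$-vector space, we write a nonzero element of $W\otimes K$ as $w=\sum e_j\otimes f_j$, with the $e_j$ linearly independent, and set
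\[
\nu_\Gamma(w):=\min_j\,\ord_\Gamma(f_j)\ ,\qquad \nu_\Gamma(0):=\infty\ .
\]
If $\varpi$ is a uniformizer of the local ring $\cO_{S,\Gamma}$, then $\nu_\Gamma(w)$ is the largest integer $n$ such that $w\in W\otimes\varpi^n\cO_{S,\Gamma}$. It therefore does not depend on the expression chosen for $w$. For fixed $w\neq0$, we have $\nu_\Gamma(w)=0$ for all but finitely many $\Gamma$.

\begin{lemma}[Gauss's lemma]\label{gauss}
For $w\in D^2\otimes K$ and $r\in D\otimes K$ we have
\[
\nu_\Gamma(wr)=\nu_\Gamma(w)+\nu_\Gamma(r)\ .
\]
\end{lemma}
\begin{proof}
We may assume that $w$ and $r$ are nonzero and, after multiplying them by powers of $\varpi$, that $\nu_\Gamma(w)=\nu_\Gamma(r)=0$. Their reductions modulo $\varpi$ are then nonzero elements of $(D\otimes F(\Gamma))^2$ and $D\otimes F(\Gamma)$, respectively. By Lemma~\ref{domain}, the reduction of $wr$ is nonzero too.
\end{proof}

\subsection{Sheaves and Cohomology}
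For a divisor $N$ on $S$, let $\cD(N):=D\otimes\cO_S(N)$. We regard this as a subsheaf of the constant sheaf $D\otimes K$. Its sections over a nonempty open set $U$ are
\begin{equation}\label{sections}
\cD(N)(U)=\{\,r\in D\otimes K\ :\ \nu_\Gamma(r)+\ord_\Gamma N\ge0\ \text{ for all $\Gamma$ meeting $U$}\,\}\ ,
\end{equation}
where $\ord_\Gamma N$ is the coefficient of $\Gamma$ in $N$. Right multiplication makes $\cD(N)$ a sheaf of right vector spaces over $D$. Cohomology on $S$ commutes with direct sums, so
\[
H^i(S,\cD(N))\cong D\otimes H^i(S,\cO_S(N))\ .
\]
These spaces are thus finite-dimensional over $D$, and
\begin{equation}\label{chi}
\sum_i(-1)^i\dim_DH^i(S,\cD(N))=\chi(N)\ ,
\end{equation}
where $\chi(N)$ is the ordinary Euler characteristic of $\cO_S(N)$. If $\kappa$ is a canonical divisor, the Riemann--Roch theorem (see \cite[V.1.6]{Ha}) states that
\begin{equation}\label{RR}
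\chi(N)=\chi(0)+\tfrac12\,N\cdot(N-\kappa)\ .
\end{equation}

\section{The Generic Intersection Theorem}\label{S3}

Let $\Lambda$ be a domain, let $a,b$ be noncommuting elements of $\Lambda$, and let $\lambda,\mu$ be central. We shall work with the map
\begin{equation}\label{rho}
\rho:\Lambda^2\to\Lambda\ ,\qquad (u,v)\mapsto(a-\lambda)u+(b-\mu)v\ ,
\end{equation}
and we denote its kernel by $P_\Lambda(\lambda,\mu)$. Since $a-\lambda$ and $b-\mu$ are nonzero, the map $(u,v)\mapsto(a-\lambda)u$ is an isomorphism
\begin{equation}\label{PI}
P_\Lambda(\lambda,\mu)\cong I_\Lambda(\lambda,\mu)\ .
\end{equation}
Note also that $\Lambda^2\not\cong\Lambda$, because $\End_\Lambda(\Lambda)\cong\Lambda$ has no nontrivial idempotents.

For the rest of this section we take $\Lambda=D\otimes K$ as in Theorem~\ref{T3}, and write $P$ for $P_\Lambda(\lambda,\mu)$. By Lemma~\ref{domain}, $\Lambda$ is a domain. The image of $\rho$ contains
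\[
(a-\lambda)(b-\mu)-(b-\mu)(a-\lambda)=ab-ba\ ,
\]
which is a unit. Hence $\rho$ is surjective, $P\oplus\Lambda\cong\Lambda^2$, and $P\ne0$. It remains to show that $P$ is not cyclic. We suppose that $P=w\Lambda$, and derive a contradiction.

\subsection{Reduction to a Surface}
\begin{lemma}\label{finite}
We may assume that $K$ is a finite extension of $F(\lambda,\mu)$.
\end{lemma}
\begin{proof}
Choose $w'\in\Lambda^2$ with $\rho(w')=1$. Then $w',w$ is a basis of $\Lambda^2$. So the matrix $V$ with these columns is invertible, and
\begin{equation}\label{V}
(a-\lambda,\ b-\mu)\,V=(1,\ 0)\ .
\end{equation}
The entries of $V$ and $V^{-1}$ lie in $D\otimes B$ for some finitely generated $F(\lambda,\mu)$-subalgebra $B$ of $K$. Let $K'$ be the quotient of $B$ by a maximal ideal; this is a finite extension of $F(\lambda,\mu)$. The image of $V$ is an invertible matrix over $D\otimes K'$ that still satisfies \eqref{V}. Its second column therefore generates the kernel of $\rho$ over $D\otimes K'$.
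\end{proof}

We now regard $F(\lambda,\mu)$ as the function field of $\mathbb P^2$, with homogeneous coordinates $(1:\lambda:\mu)$. Let $S$ be a projective resolution of singularities of the normalization of $\mathbb P^2$ in $K$; such a resolution exists in every characteristic (see \cite{Li}). Thus $S$ is a smooth projective surface with function field $K$, and we have a morphism $\pi:S\to\mathbb P^2$. Let $H$ be the pull-back of the line at infinity. Then
\begin{equation}\label{H2}
H\cdot H=[K:F(\lambda,\mu)]>0\ .
\end{equation}

\subsection{Extension over the Surface}
\begin{lemma}\label{onto}
The map $\rho$ restricts to a surjection of sheaves
\[
\cD(-H)^2\to\cD(0)\ .
\]
\end{lemma}
\begin{proof}
Let $U$ be an affine open set on which $H$ has an equation $z$. The functions $z,\,z\lambda,\,z\mu$ are regular on $U$ and have no common zero there, since they are local expressions for the homogeneous coordinates of $\pi$. The image of $\cD(-H)^2(U)$ under $\rho$ is the right ideal $J$ of $D\otimes\cO(U)$ generated by
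\[
\alpha=za-z\lambda\qquad\text{and}\qquad\beta=zb-z\mu\ .
\]
We have $\alpha\beta-\beta\alpha=z^2(ab-ba)$, so $z^2\in J$. Next, $\alpha\,(za+z\lambda)=z^2a^2-(z\lambda)^2$, so $(z\lambda)^2\in J$; similarly $(z\mu)^2\in J$. These three squares generate the unit ideal of $\cO(U)$, hence $1\in J$.
\end{proof}

So far we have not used the generator $w$. It enters through the divisor
\[
L:=\sum_\Gamma\nu_\Gamma(w)\,\Gamma-H\ .
\]

\begin{proposition}\label{exact}
For every divisor $N$ on $S$ there is an exact sequence of sheaves of right $D$-vector spaces
\begin{equation}\label{seq}
0\to\cD(L+N)\xrightarrow{\ w\ }\cD(N-H)^2\xrightarrow{\ \rho\ }\cD(N)\to0\ ,
\end{equation}
in which the first map is $r\mapsto wr$.
\end{proposition}
\begin{proof}
Since $N$ is locally principal, the surjectivity of $\rho$ follows from Lemma~\ref{onto}. Let $U$ be a nonempty open set. A section of the kernel over $U$ is an element of $P$, so it has the form $wr$ for a unique $r\in\Lambda$. By \eqref{sections}, $wr$ belongs to $\cD(N-H)^2(U)$ if and only if
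\[
\nu_\Gamma(wr)+\ord_\Gamma(N-H)\ge0
\]
for all $\Gamma$ meeting $U$. By Lemma~\ref{gauss}, the left hand side is equal to $\nu_\Gamma(r)+\ord_\Gamma(L+N)$. The condition thus says exactly that $r\in\cD(L+N)(U)$.
\end{proof}

\subsection{The Euler Characteristic}
The cohomology sequence of \eqref{seq} is an exact sequence of finite-dimensional vector spaces over $D$. From \eqref{chi} we therefore get
\[
\chi(L+N)-\chi(N)=2\,\bigl(\chi(N-H)-\chi(N)\bigr)
\]
for every divisor $N$. By \eqref{RR}, this reads
\begin{equation}\label{num}
L\cdot N+\tfrac12\,L\cdot(L-\kappa)=-2\,H\cdot N+H\cdot(H+\kappa)\ .
\end{equation}
Taking $N=0$, we find
\begin{equation}\label{num0}
\tfrac12\,L\cdot(L-\kappa)=H\cdot H+H\cdot\kappa\ .
\end{equation}
Subtracting \eqref{num0} from \eqref{num}, we see that $L$ is numerically equivalent to $-2H$. But then the left hand side of \eqref{num0} is $2\,H\cdot H+H\cdot\kappa$. Hence $H\cdot H=0$, which contradicts \eqref{H2}. Theorem~\ref{T3} is proved. \qed

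\subsection*{Remark}
In geometrical language, \eqref{seq} says that the kernel of $\rho$ has rank one and second Chern class $H\cdot H$. This number only gets larger when we pass to a covering of $S$, which explains why no extension of scalars can make $P$ free.

\section{Proof of Theorem~\ref{T2} and Theorem~\ref{T1}}\label{S4}

\subsection{Fields of Definition}\label{def}
Let $R$ be an algebra over an uncountable field $k$, with $\dim_kR<|k|$, and let $a,b\in R$. Fix a basis of $R$ containing $1$. Let $k_0$ be the subfield of $k$ generated by the structure constants of $R$ and the coordinates of $a$ and $b$ in this basis. Then $|k_0|\le\max(\aleph_0,\dim_kR)<|k|$, so $k$ has transcendence degree $|k|$ over $k_0$.

For any intermediate field $k_0\subseteq k_1\subseteq k$, we denote by $R_1$ the $k_1$-linear span of our basis. It is a $k_1$-algebra containing $a$ and $b$, and $R=R_1\otimes_{k_1}k$. We denote by $F$ the algebraic closure of $k_1$ in $\bar k$.

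\begin{lemma}\label{flat}
Suppose that $R$ is a right Ore domain and that $R\otimes_k\bar k$ is a domain. Then there is a division $F$-algebra $D$ containing $R_1$ such that $\Lambda=D\otimes_F\bar k$ is flat as a left $R$-module.
\end{lemma}
\begin{proof}
First, $R_1$ is a right Ore domain. Indeed, let $p,q\in R_1$ be nonzero, and choose $r,s\in R$ with $pr=qs\ne0$. Expanding $r$ and $s$ in terms of a basis of $k$ over $k_1$, we obtain a nonzero element of $pR_1\cap qR_1$. Let $Q$ be the right quotient division ring of $R_1$, and set $D:=Q\otimes_{k_1}F$.

Every element of $D$ has the form $rc^{-1}$, with $r\in R_1\otimes_{k_1}F$ and $0\ne c\in R_1$. Let $rc^{-1}$ and $r'c'^{-1}$ be two nonzero elements, and write $c^{-1}r'=r''c''^{-1}$ in the same form. Their product is $rr''(c'c'')^{-1}$. This is nonzero, because $R_1\otimes_{k_1}F$ is a subring of $R\otimes_k\bar k$. So $D$ is a domain. It is also the union of subrings $Q\otimes_{k_1}F'$ of finite dimension over $Q$, hence it is a division ring.

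Finally, $\Lambda=Q\otimes_{k_1}\bar k$ contains $R=R_1\otimes_{k_1}k$, and for any right $R$-module $M$ we have
\[
M\otimes_R\Lambda\cong(M\otimes_{R_1}Q)\otimes_k\bar k\ .
\]
This is an exact functor of $M$, since Ore localization is exact.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
We take $k_0$ as above. Let $k_1$ be an intermediate field, and let $\Lambda$ be the ring of Lemma~\ref{flat}. By flatness, the kernel of \eqref{rho} commutes with extension from $R$ to $\Lambda$. In view of \eqref{PI}, this gives
\begin{equation}\label{ext}
I_R(\lambda,\mu)\otimes_R\Lambda\cong I_\Lambda(\lambda,\mu)\qquad\text{for all }\lambda,\mu\in k\ .
\end{equation}
If $\lambda$ and $\mu$ are algebraically independent over $k_1$, they are also independent over $F$. Theorem~\ref{T3} then shows that the module \eqref{ext} is not cyclic. With $k_1=k_0$, this proves $(i)$.

For $(ii)$ we choose $k_1=k_0(\lambda',\mu')$. The module \eqref{ext} is again not cyclic. On the other hand, $a-\lambda'$ and $b-\mu'$ are now nonzero elements of $D$, so they are units in $\Lambda$. Thus
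\[
I_R(\lambda',\mu')\otimes_R\Lambda\cong I_\Lambda(\lambda',\mu')=\Lambda\ ,
\]
and $(ii)$ follows. To get the last assertion of the theorem, we divide a transcendence basis of $k$ over $k_0$ into pairs. \qed

\subsection{Proof of Theorem~\ref{T1}}
A right B\'ezout domain $R$ is a right Ore domain: if $p,q$ are nonzero and $pR\cap qR=0$, then the principal ideal $pR+qR$ is isomorphic to $R^2$, which is impossible.

Suppose that $a,b\in R$ do not commute. For any $\lambda,\mu\in k$, the image of the map \eqref{rho} over $R$ is a principal right ideal, hence free. So the kernel is a direct summand of $R^2$, and in particular it is finitely generated. By \eqref{PI}, the right ideal $I_R(\lambda,\mu)$ is finitely generated, and hence principal. This contradicts Theorem~\ref{T2}$(i)$, so $R$ is commutative.

Now let $R\ne k$ be a commutative affine principal ideal domain. It is the coordinate ring of a smooth affine curve with trivial Picard group. This group is the quotient of the Picard group of the complete curve by a finitely generated subgroup. A complete curve of positive genus has uncountably many divisor classes over $k$, so our curve is rational. It is therefore an open subset of the affine line, and $R\cong k[t,f^{-1}]$. \qed

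\subsection*{Remark}
In the proof of commutativity, the size of $k$ served only to supply two scalars algebraically independent over a field of definition. So the conclusion also holds, for instance, for finitely presented algebras over a countable algebraically closed field of infinite transcendence degree. Our method gives no information over $\overline{\mathbb Q}$. Nor do we know whether an affine principal ideal domain over $\mathbb R$ must be a finite module over its centre.

\section{Stably Free Ideals}\label{S5}

In this section $k$ and $R$ are as in Theorem~\ref{T4}. If
\begin{equation}\label{uni}
(a-\lambda)R+(b-\mu)R=R\ ,
\end{equation}
then $I_R(\lambda,\mu)\oplus R\cong R^2$, by \eqref{PI}. We shall call a pair of noncommuting elements $a,b$ \emph{comaximal} if, for all but finitely many $\lambda\in k$, the equation \eqref{uni} holds for all but finitely many $\mu\in k$.

\begin{lemma}\label{comax}
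If $R$ contains a comaximal pair, then the conclusion of Theorem~\ref{T4} holds.
\end{lemma}
\begin{proof}
Let $k_0$ be the field given by Theorem~\ref{T2} for this pair. Divide a transcendence basis of $k$ over $k_0$ into $|k|$ disjoint infinite sets. From each set we can choose two distinct elements $\lambda,\mu$ that satisfy \eqref{uni}. The corresponding ideals are stably free, and by Theorem~\ref{T2} they are nonprincipal and pairwise nonisomorphic. Since a free right ideal of a right Ore domain has rank at most one, they are not free.
\end{proof}

The next three propositions provide comaximal pairs.

\begin{proposition}\label{Pa}
Under condition $(a)$, every noncommuting pair $a,b$ is comaximal.
\end{proposition}
\begin{proof}
Fix $\lambda$. The module $M=R/(a-\lambda)R$ has finite length, so it has only finitely many simple quotients up to isomorphism. Let $T$ be one of them. The division algebra $\End_R(T)$ has dimension less than $|k|$. It is therefore algebraic over $k$, for a transcendental element $\theta$ would give $|k|$ linearly independent elements $(\theta-c)^{-1}$, $c\in k$. Hence $\End_R(T)=k$, and the space
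\[
T_\lambda:=\{\,v\in T: va=\lambda v\,\}\cong\Hom_R(M,T)
\]
is finite-dimensional over $k$.

If \eqref{uni} fails for some $\mu$, its left hand side lies in a maximal right ideal. So one of the spaces $T_\lambda$ contains a vector $v\ne0$ with $vb=\mu v$. Eigenvectors of $b$ with distinct eigenvalues are linearly independent, hence this can happen for only finitely many $\mu$.
\end{proof}

\begin{proposition}\label{Pb}
A pair $a,b$ as in condition $(d)$ is comaximal. Under condition $(b)$, every noncommuting pair is of this kind.
\end{proposition}
\begin{proof}
In the free algebra we can write
\begin{equation}\label{taylor}
g=g(\lambda,\mu)+(x-\lambda)g_1+(y-\mu)g_2\ ,
\end{equation}
where $g_1$ and $g_2$ have smaller degree than $g$. Substituting $a$ and $b$, we see that \eqref{uni} holds whenever $g(\lambda,\mu)\ne0$. This proves the first statement.

For the second, let $A$ be the subalgebra generated by $a$ and $b$, and let $C$ be the ideal of $A$ generated by $ab-ba$. Factoring out an ideal that contains a regular element lowers the Gelfand--Kirillov dimension by at least one (see \cite[Proposition~3.15]{KL}). So $A/C$ is zero or has dimension less than $2$, and the natural surjection $k[x,y]\to A/C$ has nonzero kernel. This kernel is the image in $k[x,y]$ of the ideal of relations between $a$ and $b$.
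\end{proof}

\begin{proposition}\label{Pc}
Let $a,c\in R$ be noncommuting elements, and let $A$ be the subalgebra that they generate. Suppose that the ideal of $A$ generated by $ac-ca$ contains a nonzero central element $z$ of $A$. Then the pair $a$, $b=zc$ is comaximal.
\end{proposition}
\begin{proof}
We have $ab-ba=z(ac-ca)\ne0$. We claim that $(a-\lambda)A+(b-\mu)A=A$ whenever $\mu\ne0$; this implies \eqref{uni}. If the claim is false, there is a simple $A$-module $T$ with a vector $v\ne0$ such that
\[
va=\lambda v\ ,\qquad vzc=\mu v\ .
\]
Multiplication by $z$ is then a nonzero endomorphism $\gamma$ of $T$, hence an automorphism, and $vc=\mu\gamma^{-1}(v)$. The span of the vectors $\gamma^i(v)$, $i\in\mathbb Z$, is stable under $a$ and $c$, so it is the whole of $T$. Thus $a$ acts on $T$ as the scalar $\lambda$. It follows that $ac-ca$ annihilates $T$, and hence so does $z$. This is a contradiction.
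\end{proof}

Every nonzero ideal of a prime ring with a polynomial identity contains a nonzero central element (see \cite{Ro}). So under condition $(c)$, Proposition~\ref{Pc} applies to any noncommuting pair $a,c$. In view of Lemma~\ref{comax}, the proof of Theorem~\ref{T4} is complete. \qed

\subsection*{Remark}
Condition $(d)$ covers the relations $ab=qba$ (with $q\ne1$), $ab-ba=1$ and $ab-ba=b$, while Proposition~\ref{Pc} also covers the Heisenberg algebra. We do not know whether \emph{every} noncommutative affine Noetherian domain over $\C$ has a nonfree stably free right ideal. However, \eqref{PI} shows that the ideals of Theorem~\ref{T2} are always projective if $R$ has right global dimension at most $2$.

\section{Semifirs}\label{S6}

Right B\'ezout domains are the right Ore members of the class of \emph{semifirs}, the rings in which every finitely generated right ideal is free, of unique rank. There are of course noncommutative affine semifirs, for example free algebras. We shall see that they all contain free subalgebras in a very strong sense. We need two facts from Cohn's book (see \cite{Co}, Section~2.3 and Section~7.5). First, a semifir $R$ can be embedded in a division ring. Second, if $p,q\in R$ are right linearly dependent, there is a matrix $V\in GL_2(R)$ such that $(p,q)V=(d,0)$ for some $d\in R$.

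\begin{theorem}\label{T6}
Let $k$ be an uncountable algebraically closed field, and let $R$ be a semifir over $k$ with $\dim_kR<|k|$. Then any two noncommuting elements of $R$ are free generators of a free subalgebra.
\end{theorem}
\begin{proof}
Suppose that $ab\ne ba$, and that $g\in k\langle x,y\rangle$ is a nonzero relation of least degree between $a$ and $b$. In the notation of Section~\ref{def}, let $k_1=F$ be the algebraic closure of $k_0$ in $k$. Choose $\lambda,\mu\in k$ algebraically independent over $F$. From \eqref{taylor} we get
\[
(a-\lambda)\,g_1(a,b)+(b-\mu)\,g_2(a,b)=-g(\lambda,\mu)\ .
\]
By the minimality of $g$, the elements $g_i(a,b)$ are not both zero. So if $g(\lambda,\mu)=0$, the elements $a-\lambda$ and $b-\mu$ are right linearly dependent. If $g(\lambda,\mu)\ne0$, they generate the unit right ideal; since $R^2\not\cong R$, they are dependent in this case too. Hence
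\begin{equation}\label{dV}
(a-\lambda,\ b-\mu)\,V=(d,\ 0)
\end{equation}
for some $V\in GL_2(R)$ and some $d\ne0$.

Embed $R$ in a division ring, and let $D$ be the division subring generated by $R_1$. It is an $F$-algebra, and $R=R_1\otimes_Fk$ is a subring of the domain $\Lambda=D\otimes_Fk$. By \eqref{dV}, the second column of $V$ generates $P_\Lambda(\lambda,\mu)$. This contradicts Theorem~\ref{T3}.
\end{proof}

When $R$ is itself a free algebra, the conclusion is a classical theorem of Cohn, valid over any field (see \cite{Co}).

\section{An Example}\label{S7}

In this section we prove Theorem~\ref{T5}. As in \cite{RS}, we start from an infinite-dimensional algebraic division algebra whose generators are shifted by a single operator. In \cite{RS} this is a purely inseparable field extension; here it will be a Clifford algebra.

Let $k=\C(t_0,t_1,t_2,\ldots)$, and let $E$ be the Clifford algebra over $k$ with generators $e_i$ ($i\in\mathbb Z$) and relations
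\[
e_ie_j+e_je_i=2\,t_{|i-j|}\ .
\]
It has an automorphism $\sigma$ defined by $\sigma(e_i)=e_{i+1}$. For $m\ge0$ we write $k_m=\C(t_0,\ldots,t_m)$ and
\[
\Delta_m=\det\,(t_{|i-j|})_{0\le i,j\le m}\ ,
\]
and we set $\Delta_{-1}=1$. None of these determinants is zero, as we see by putting $t_0=1$ and all the other $t_i=0$.

\begin{lemma}\label{toeplitz}
For $m\ge1$, the polynomial $\Delta_m\in k_{m-1}[t_m]$ has a simple root in $k_{m-1}$.
\end{lemma}
\begin{proof}
Let $N_m$ be the minor obtained from $\Delta_m$ by deleting the first row and the last column. It is linear in $t_m$, with leading coefficient $\pm\Delta_{m-2}$. Since the matrix is symmetric, the Desnanot--Jacobi identity gives
\[
\Delta_m\Delta_{m-2}=(\Delta_{m-1}-N_m)(\Delta_{m-1}+N_m)\ .
\]
The two linear factors have distinct roots, because $\Delta_{m-1}\ne0$.
\end{proof}

\begin{proposition}\label{div}
The algebra $E$ is a division ring.
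\end{proposition}
\begin{proof}
Let $E_m$ be the Clifford algebra over $k_m$ on the generators $e_0,\ldots,e_m$. A finite-dimensional division algebra remains a division algebra under a purely transcendental extension of scalars. Also, any finite subset of $E$ is taken into some $E_m\otimes_{k_m}k$ by a power of $\sigma$. It is therefore enough to prove that each $E_m$ is a domain. We use induction on $m$, starting from the field $E_0=\C(\sqrt{t_0}\,)$.

Let $m\ge1$, and let $E'=E_{m-1}\otimes_{k_{m-1}}k_m$; this is a division algebra. Let $z$ be the component of $e_m$ orthogonal to $e_0,\ldots,e_{m-1}$. Then
\[
E_m=E'\oplus E'z\ ,\qquad z^2=\Delta_m/\Delta_{m-1}\ ,\qquad zu=\tau(u)z\quad\text{for }u\in E'\ ,
\]
where $\tau$ is the automorphism of $E'$ that changes the signs of the generators. Let $\nu$ be the order of vanishing, as a function of $t_m$, at the root given by Lemma~\ref{toeplitz}. Since $E_{m-1}$ is a domain, $\nu$ is a $\mathbb Z$-valued valuation on $E'$. It is invariant under $\tau$, and $\nu(z^2)=1$.

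If $E_m$ has zero divisors, then after multiplying on the left by a unit of $E'$ we have an equation $(u+z)(u'+v'z)=0$, with $u,u',v'\in E'$ and $v'\ne0$. That is,
\[
uu'=-\tau(v')\,z^2\ ,\qquad uv'=-\tau(u')\ .
\]
The first equation shows that $u$ and $u'$ are nonzero. Applying $\nu$ to both equations and adding, we find $2\nu(u)=1$, which is absurd.
\end{proof}

Now let $R=E[x,x^{-1};\sigma]$ be the skew Laurent polynomial ring. Since $E$ is a division ring, $R$ is a principal left and right ideal domain. It is generated over $k$ by $e_0$, $x$ and $x^{-1}$. It satisfies no polynomial identity, because it contains the central simple algebras $E_{2m-1}\otimes k$, of degree $2^m$, for all $m\ge1$.

To see that $R$ is simple, we have only to check that no power $\sigma^n$ with $n\ge1$ is an inner automorphism of $E$ (see \cite[Theorem~1.8.5]{MR}). Suppose that $\sigma^n$ is conjugation by an element of the subalgebra generated by $e_{-N},\ldots,e_N$. Then for $i>N$ the element $e_{i+n}$ lies in the subalgebra generated by $e_{-N},\ldots,e_N$ and $e_i$. This is impossible, since the ordered products of distinct generators form a basis of $E$. Theorem~\ref{T5} follows. \qed

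\subsection*{Remark}
The ring $R$ satisfies all the hypotheses of Theorem~\ref{T2} except one: $R\otimes_k\bar k$ is not a domain, because $e_0^2=t_0$. So that hypothesis cannot be omitted.

\end{document}
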